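# Stability of Random Matrix Counting Statistics in an Attractive Fermi Gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** A statistical law is universal if it survives changes to the model in which it was derived. The counting statistics of ideal fermions are given by Fredholm determinants, as in Random Matrix Theory (RMT). A recent experiment [1] found that the same determinants describe one spin component of an attractive two-dimensional Fermi gas, and left the analytical explanation open. Here we give one for the zero-range Hamiltonian, at any positive temperature and sufficiently large $\eta=\ln(k_Fa)$. We prove that at equal density the single-spin statistics depart from the ideal ones only at order $1/\eta^2$, whereas the joint statistics of both spins depart at order $1/\eta$. We obtain the first correction to the Fredholm determinant explicitly, with an error bound that is uniform in the volume and holds for probe regions of any size and shape. For large holes at low temperature, it multiplies the logarithm of the hole probability by $1-1/(2\eta^2)$.

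---

A random configuration of points $x_1,x_2,\dots$ is fully described by its generating functional

$$F[u]=\Big\langle\prod_i u(x_i)\Big\rangle .\tag{1}$$

Setting $u=0$ in a region and $u=1$ elsewhere gives the probability that the region is empty. Other choices give the number distribution, the spacings and the correlation functions. For ideal fermions $F[u]={\rm Det}(1-(1-u)K)$, where $K$ is the one-body density matrix [2]. In two dimensions (2D) this formula connects to Wishart-Laguerre random matrices, and it has yielded the probability of large holes at zero [3] and positive temperature [4].

Much less is known with interactions. Dixmerias *et al.* [1] measured ideal-gas number and spacing statistics for one spin component of an attractive gas, with small deviations emerging near $\eta\approx2$. Same-spin pair correlations are similarly robust in experiment and in quantum Monte Carlo [5]. Subsequent theory has treated two-point functions in approximations built on BCS theory [6,7], and has found cancellations in the long-wavelength three-point function of a Fermi liquid [8]. A hole probability, however, involves correlations of all orders. Convergent expansions for counting statistics exist for rarefied gases and weakly coupled lattice fermions [9], but do not cover a degenerate gas with zero-range attraction. For that model, rigorous work has concerned stability and the thermodynamic limit [10].

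In this work we determine the whole functional (1) for the zero-range gas through second order in $1/\eta$. The formal mechanism is simple. To first order, a counted atom sees the other component as a uniform potential, which has no effect at fixed density. The difficulty is to control all higher orders, given that the interaction needs renormalization and that emptying a region is a large perturbation of the state.

We set $\hbar=m=k_B=T=1$, so that $t=T/T_F=1/(2\pi n)$, with $n$ the density per spin. As usual [11], we define the zero-range gas as the limit of a model on a square lattice of spacing $b$, in a periodic box of side $L$. With $\int dx=b^2\sum_x$ and $p_\ell=e^{\ell\Delta/2}$ the heat kernel,

$$H=-\frac12\sum_\sigma\int\hat\Psi_\sigma^\dagger\Delta\hat\Psi_\sigma\,dx-U\int\hat n_\uparrow\hat n_\downarrow\,dx .\tag{2}$$

The binding energy $E_b=4e^{-2\gamma_E}/a^2$, with $\gamma_E$ Euler's constant, fixes $1/U=\int_0^\infty e^{-E_b\ell}p_{2\ell}(0)\,d\ell$ on the infinite lattice. The renormalized coupling $g$ is defined by

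$$\frac1g=\frac1U-I(0),\qquad I(\delta)=\int_\delta^1p_{2\ell}(0)\,d\ell .\tag{3}$$

As $L\to\infty$ and $b\to0$, $g\to2\pi/[\eta+\frac12\ln(e^{\gamma_E}t/8)]$.

Our reference is the ideal gas of the same density, with fugacity $z$ and kernel $K=zp_1(1+zp_1)^{-1}$. Let $X=(x,\tau)$ and $Y=(y,\tau')$, with imaginary times in $[0,1)$. Absorbing the counting weight into the propagator, as in Ref. [12], gives

$$G_u(X,Y)=\Big[1_{\tau>\tau'}\,p_{\tau-\tau'}-p_\tau(1+zu\,p_1)^{-1}zu\,p_{1-\tau'}\Big](x,y).\tag{4}$$

Put $\delta n_u(X)=-G_u(X,X)-n$ and $\chi_u(X,Y)=-G_u(X,Y)G_u(Y,X)$. The function $\chi=\chi_{u\equiv1}$ is the ideal density response, and we write $Q=\int\chi(X,Y)^2dY$. Define

$$\Xi[u]=\frac12\iint\chi(X,Y)\big[\chi_u(X,Y)-\chi(X,Y)+\delta n_u(X)\delta n_u(Y)\big]dX\,dY-\frac14\frac{\partial Q}{\partial n}\int\delta n_u\,dX .\tag{5}$$

The first term is the interaction that the uncounted component induces between the counted atoms. The second keeps the density fixed. Their logarithmic divergences cancel. In the continuum one excludes time separations below $\epsilon$ (modulo 1) from each product of two $\chi$'s, and lets $\epsilon\to0$.

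**Theorem.** *Fix $t_0>0$ and put $z_0=e^{1/t_0}$. There are $g_0,C>0$, depending only on $t_0$, with the following property. Let $t\ge t_0$ and $0<g\le g_0$, with $L$ sufficiently large and $b$ sufficiently small. Let $F$ be the generating functional of the spin-up atoms in the spin-balanced grand-canonical state of (2). For every complex $u$ with $|u|\le2$ and ${\rm Re}\,u\ge-1/(4z_0)$,*

$$\ln F[u]=\ln{\rm Det}\big(1-(1-u)K\big)+g^2\,\Xi[u]+\mathcal E[u],\tag{6}$$

*where $|\Xi|\le C\mathcal N$, $|\mathcal E|\le C\mathcal N g^3\ln^3(1/g)$ and $\mathcal N=n\int|1-u|\,dx$. The derivatives $\delta\Xi/\delta u(x)$ and $\delta\mathcal E/\delta u(x)$ obey the same bounds with $n$ in place of $\mathcal N$.*

The theorem and its consequences are proved in Methods. The constants do not depend on $L$ or $b$, so the bounds hold in every thermodynamic and zero-range limit.

We first consider the observables measured in Ref. [1], marking ideal-gas values by "id". For any region $D$, the hole probability satisfies

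$$\left|\frac{\ln P_0(D)}{\ln P_0^{\rm id}(D)}-1\right|\le Cg^2 .\tag{7}$$

This bound holds arbitrarily far into the tail. The probability of finding $N$ atoms in $D$ is

$$P_N=\oint_{|s|=1/(4z_0)}\frac{ds}{2\pi i\,s^{N+1}}\,{\rm Det}\big(1-(1-s)1_DK\big)\Big(1+g^2\,\Xi[1-(1-s)1_D]\Big)+O\big(g^3\ln^3\tfrac1g\big),\tag{8}$$

where the constant also depends on $N$ and $n|D|$. Each same-spin number cumulant is ideal up to $O(g^2n|D|)$. The spacing distribution is encoded in the probability $P_\odot(r)$ that an atom has no same-spin neighbor within a distance $r/k_F$. It obeys

$$\big|\ln P_\odot(r)-\ln P_\odot^{\rm id}(r)\big|\le Cg^2(1+r^2).\tag{9}$$

The absence of a first-order term depends on counting one component only. The probability that $D$ contains no atom of either spin is given by

$$\ln P_0^{\uparrow\downarrow}=2\ln P_0^{\rm id}+g\int\delta n_u(X)^2dX+O(g^2n|D|),\qquad u=1-1_D .\tag{10}$$

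The integral is strictly positive, because $\delta n_u\to-n$ inside $D$ as $\tau\to0$.

We now turn to large disks, for which the correction reduces to elementary integrals. In the continuum, at fixed $t$ and as the radius tends to infinity,

$$\frac{\ln P_0}{\ln P_0^{\rm id}}=1-\frac{\alpha(t)}{\eta^2}+O\Big(\frac{\ln^3\eta}{\eta^3}\Big),\qquad \alpha=\frac{4\pi^2}{\mathcal P}\Big[\frac{\kappa n^2}{2}-(n\partial_n-2)(J_2+J_3)\Big].\tag{11}$$

Here $\mathcal P=-{\rm Li}_2(-z)/2\pi$ is the ideal pressure per spin, and $\kappa=z\,\partial n/\partial z$. In terms of $f(E)=(z^{-1}e^E+1)^{-1}$,

$$\begin{aligned}J_2&=\frac1{32\pi^3}\int_0^\infty\!\!\int_0^\infty f(E)f(E')\ln\max(E,E')\,dE\,dE',\\ J_3&=\frac1{4\pi^4}\int_0^\infty\! ds\int_0^\infty\! dy\int_0^s\! ds_1\int_0^s\! ds_2\,f\Big(\frac{s^2+y^2}2\Big)f\Big(\frac{s_1^2+y^2}2\Big)f\Big(\frac{s^2-s_2^2}2\Big).\end{aligned}\tag{12}$$

The degenerate and classical limits are

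$$\alpha(t)\to\frac12\quad(t\to0),\qquad\alpha(t)\sim\frac{1-\ln2}{2t^2}\quad(t\to\infty).\tag{13}$$

Since $\alpha$ is analytic, it has at most finitely many zeros. The power of $g$ in (7) is therefore optimal.

For both spins, the ratio corresponding to (11) is $1-\pi n^2/(\mathcal P\eta)+O(\eta^{-2})$, and $\pi n^2/\mathcal P\to1$ as $t\to0$. At the experimental values $\eta=7.8$, $3.7$ and $2.1$, the single-spin term $1/(2\eta^2)$ equals 0.8%, 3.7% and 11%. The two-spin term $1/\eta$ equals 13%, 27% and 48%. These asymptotic values only indicate the size of the effect, but they are consistent with deviations first being seen at $\eta=2.1$.

We have shown that the RMT description of one spin component is stable against zero-range attraction, and we have found its leading correction. Equations (8) and (10) have no free parameter and can be tested by single-spin and total-density imaging. The proof concerns a homogeneous, strictly 2D gas at weak coupling. We have not estimated $g_0$, which depends on $t_0$, so we do not claim that the samples of Ref. [1] lie within the proven range. The ground state, the superfluid phase and the strongly coupled regime are not covered.

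## Methods

**Conventions and main estimate.** The constants $C,c>0$, and those implied by $O(\cdot)$, depend only on $t_0$. We write $\bar g=g\ln(1/g)$. For $0<\ell\le2$ and $b\le1\le L$, the heat kernel is a probability density with the standard bounds

$$p_\ell(x)\le\frac C\ell e^{-|x|},\quad\int e^{|x|}p_\ell\le C,\quad\int|x|p_\ell\le C\sqrt\ell,\quad|\partial_\ell p_\ell|+|\nabla p_\ell|\le\frac C{\ell^2}.\tag{14}$$

Consider $Z[w_\uparrow,w_\downarrow]={\rm Tr}\,[e^{-H}\prod_iw_{\sigma_i}(x_i)]$, and let $Z_0$ be its value at $U=0$. The local fugacities range over the convex set $|w_\sigma|<3z_0$, ${\rm Re}\,w_\sigma>-1/2$. Let $G_\sigma$ be (4) with $zu$ replaced by $w_\sigma$. Put $n_\sigma(X)=-G_\sigma(X,X)$, define $\chi_\sigma$ as above, and set

$$\Phi_1=\int n_\uparrow n_\downarrow,\qquad\Phi_2=\frac12\iint\Big[\chi_\uparrow\chi_\downarrow+\sum_\sigma n_\sigma(X)\chi_{-\sigma}(X,Y)n_\sigma(Y)\Big]-I(0)\Phi_1 .\tag{15}$$

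These are the first two Taylor coefficients of $\ln Z$ in $g$ at fixed $b$. The next six paragraphs show that $Z\neq0$, that the gradients of $\ln Z_0$, $\Phi_1$ and $\Phi_2$ are $O(1)$, and that

$$\frac{\delta}{\delta w_\sigma(x)}\big[\ln Z-\ln Z_0-g\Phi_1-g^2\Phi_2\big]=O(\bar g^3).\tag{16}$$

We use the multiscale method developed for asymptotically free fermionic models [13], together with the familiar fact that only ladder graphs renormalize a nonrelativistic contact interaction [14].

**Propagator.** Put $e^{\bar\mu}=3z_0$, $h=-\Delta/2-\bar\mu$ and $v=e^{-\bar\mu}w$, so that $|v|<1$. We multiply the propagator by $e^{\bar\mu(\tau-\tau')}$, which cancels in closed graphs. Omitting the spin index,

$$G(\tau,\tau')=1_{\tau>\tau'}e^{-(\tau-\tau')h}-e^{-\tau h}Me^{-(1-\tau')h},\qquad M=(1+ve^{-h})^{-1}v=v-v\mathcal Kv,\tag{17}$$

where $\mathcal K=e^{-h/2}(1+p_{1/2}wp_{1/2})^{-1}e^{-h/2}$.

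The real part of $1+p_{1/2}wp_{1/2}$ is at least $1/2$. Conjugation by $e^{c|x-y|}$, at fixed $y$, changes this operator by $O(c)$ in norm. For small $c$ the conjugated inverse is thus bounded, which gives $|\mathcal K(x,y)|\le Ce^{-c|x-y|}$. This is the Combes-Thomas argument [15]. In particular, $M$ is bounded on $L^1$, $L^2$ and $L^\infty$.

A line from $Y$ to $X$ has a *duration* $\ell\in(0,1]$, equal to $\tau-\tau'$ modulo 1. Equation (17) gives

$$|G(X,Y)|\le\hat G_\ell(x-y):=e^{\bar\mu\ell}p_\ell(x-y)+Ce^{-c|x-y|}.\tag{18}$$

For $\tau>\tau'$ it also gives $G=e^{\bar\mu\ell}p_\ell+O(e^{-c|x-y|})$. By (14),

$$\hat G_\ell\le\frac C\ell,\quad\int\hat G_\ell\le C,\quad\int\hat G_\ell^2=p_{2\ell}(0)+O(1),\quad\int|x|\hat G_\ell^2\le\frac C{\sqrt\ell}.\tag{19}$$

The space and time derivatives of $G$ at one endpoint are $O(\epsilon^{-2})$, provided that $\ell\ge\epsilon$ and the time of that endpoint lies in $[\epsilon,1-\epsilon]$.

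Finally, let $\vartheta$ be a time strictly inside the forward arc from $\tau'$ to $\tau$. Using $(1-Me^{-h})v=M$, one finds

$$G(\tau,\tau')=G(\tau,\vartheta)\,S(\vartheta,\tau'),\tag{20}$$

with $S=e^{-(\vartheta-\tau')h}$ for $\vartheta>\tau'$ and $S=-e^{-\vartheta h}ve^{-(1-\tau')h}$ otherwise. The kernel of $S$ also obeys (18).

**Time slices.** Let $\delta_j=32^{-j}$, and let $j_b$ be the first index with $\delta_{j_b}\le b^2$. For $0\le j<j_b$ define

$$G_j=e^{\lambda\ell}\,G\,1_{\delta_{j+1}<\ell\le\delta_j}.$$

The last slice $G_{j_b}$ covers $0<\ell\le\delta_{j_b}$. The complex parameter $\lambda$ is auxiliary, and the physical value is $\lambda=0$.

A kernel has *determinant bound* $\gamma$ if $|\det[\langle e_i,e'_k\rangle G(X_i,Y_k)]_{i,k\le q}|\le\gamma^{2q}$ for all $q$, all points and all unit vectors $e_i,e'_k$. Its *decay constant* $\Omega$ is the supremum of the integral of its modulus over either endpoint. We claim that for ${\rm Re}\,\lambda\le1/\delta_j$ one may take

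$$\gamma_j^2=C/\delta_j,\qquad\Omega_j\le C\delta_j .\tag{21}$$

The second bound follows from (19). For the first we use a theorem of Pedra and Salmhofer [16]. Suppose that $\Theta_k(X,Y)=\langle a^k_X,b^k_Y\rangle$ are Gram kernels, with vectors of norm at most $\gamma^{(k)}$, and that $\varphi_k,\varphi_k'$ are real functions. Then $\sum_k\Theta_k1_{\varphi_k(X)>\varphi'_k(Y)}$ has determinant bound $\sum_k\gamma^{(k)}$.

The indicator of a slice is a signed sum of four steps $1_{\tau>\tau'+{\rm const}}$. It therefore suffices to find a Gram kernel, with squared norms $O(1/\delta_j)$, that equals $e^{\lambda\ell}G$ on the slice.

For $j<j_b$, take a time grid of spacing $\delta_{j+1}/4$ and one copy of $L^2$ per grid point. Apply (20) at the grid point $\vartheta$ that follows $\tau'$ by a duration in $[\delta_{j+1}/4,\delta_{j+1}/2)$, and split $e^{\lambda\ell}$ there. The vector $b_Y$ has one nonzero component, given by $S$. The vector $a_X$ has a component, given by $G$, for each grid point preceding $\tau$ by a duration in $(\delta_{j+1}/2,\delta_j)$. There are at most 128 of these. By (19), each component has squared norm $O(1/\delta_j)$.

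For $j=j_b$, a lattice delta function has squared norm $b^{-2}\le1/\delta_j$, and $\|h\|\le C/\delta_j$. The second term of (17) is then already a Gram kernel of the required size. The first factorizes as $e^{-(\tau-\vartheta)h}e^{(\tau'-\vartheta)h}$, with $\vartheta$ the last multiple of $\delta_j$ before $\tau'$, and both factors are bounded. The factor $e^{\lambda\ell}$ splits in the same way. Sums and pointwise products of Gram kernels are Gram kernels, so (21) follows.

**One integration step.** Let $V$ be an even function of Grassmann fields and of a commuting source $A(X)$. Let $V_m$ be its part with $2m$ legs, each $A$ counting as two. To measure a kernel, fix one argument, integrate the modulus over the others, and take the supremum over the choice and value of the fixed argument. Let $|V_m|$ be the sum of these norms over the kernels of $V_m$, and put $\|V\|_\rho=\sum_{m\ge1}\rho^{2m}|V_m|$.

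Let $\mathcal W(V)$ be the sum of connected graphs with vertices $V$ and a propagator with constants $\gamma,\Omega$. By the Brydges-Battle-Federbush formula [17], the connected expectation of $q$ monomials is a sum over sets of lines forming a spanning tree. Each term is the product of the tree propagators times an average of determinants of the form above.

We estimate this sum in the standard way [18]. Each leg is external, enters the determinant, or belongs to a tree line. A vertex with $d$ tree lines therefore contributes at most $\partial_\rho^d\|V\|_{\rho+\gamma}$, and each tree line contributes $\Omega$. There are $(q-2)!/\prod(d_i-1)!$ trees with degrees $d_i$, and $\sum d_i=2(q-1)$. Since $d\le2^d$, Taylor's formula gives

$$\sum_{d\ge1}\frac{\gamma^d}{(d-1)!}\,\partial_\rho^d\|V\|_{\rho+\gamma}\le\|V\|_{\rho+3\gamma}.$$

The term of order $q\ge2$ in $\mathcal W$ thus has norm at most $(\Omega/\gamma^2)^{q-1}\|V\|_{\rho+3\gamma}^q/[q(q-1)]$. The linear term has norm at most $\|V\|_{\rho+\gamma}$. These estimates are multilinear, so

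$$\|\mathcal W(V)-\mathcal W(V')\|_\rho\le2\|V-V'\|_{\rho+3\gamma}\tag{22}$$

whenever $\|V\|_{\rho+3\gamma}$ and $\|V'\|_{\rho+3\gamma}$ are at most $\gamma^2/2\Omega$. The proof is unchanged if each $|V_m|$ is replaced by its supremum over $\lambda$.

**Flow of the effective interaction.** Start from

$$V^{(j_b+1)}=U\int\bar\psi_\uparrow\psi_\uparrow\bar\psi_\downarrow\psi_\downarrow+c_0\int A\,\bar\psi_\uparrow\psi_\uparrow ,$$

with $c_0$ a small constant. Set $V^{(j)}=\mathcal W_j(V^{(j+1)})$, where $\mathcal W_j$ uses the propagator $G_j$. As a power series in $U$, $V^{(j)}$ is the sum of connected graphs whose lines all have duration at most $\delta_j$. Define

$$[V]_j=\delta_j^2\sum_{m\ge1}(8\gamma_j)^{2m}\sup_{{\rm Re}\lambda\le1/\delta_j}|V_m|,$$

and let $[V]'_j$ be the same expression with $11\gamma_j$ in place of $8\gamma_j$.

Write $V^{(j)}=\mathcal L_j+R_j$, where $\mathcal L_j$ consists of the bare source vertex and the ladders. The ladder kernel is $\Gamma_j=\sum_{k\ge0}U^{k+1}B_j^k$, where the *rung* $B_j=e^{2\lambda\ell}G_\uparrow G_\downarrow1_{\ell\le\delta_j}$ acts as an integral operator. By (19),

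$$|B_j|\le\int_0^{\delta_j}e^{2\ell/\delta_j}\big(p_{2\ell}(0)+C\big)d\ell\le I(0)+C .$$

Hence

$$|\Gamma_j|\le\frac1{1/g-C}\le2g,\qquad[\mathcal L_j]_j+[\mathcal L_{j+1}]_j'\le C(g+c_0).\tag{23}$$

Every graph of $R_j$ with $m\le2$ contains a directed cycle. To see this, consider a graph without one. All its fermion lines are open. If it has no interaction vertex, $m\le2$ leaves only the bare source. Otherwise it has an open line of each spin, and $m\le2$ allows no further line and no source. Both lines then visit every vertex. They do so in the same order, since there is no cycle, and the graph is a ladder.

The durations along a directed cycle add up to a positive integer. The total duration $\mathcal T$ of all lines is therefore at least 1 for these graphs. Modulo 1, $\mathcal T$ equals the sum of the times of the external $\bar\psi$ legs minus that of the external $\psi$ legs. Call this residue $\mathcal T_0\in[0,1)$. Since a graph depends on $\lambda$ through $e^{\lambda\mathcal T}$, each kernel of $R_{j+1}$ with $m\le2$ has the form $\sum_{k\ge1}e^{\lambda(\mathcal T_0+k)}r_k$.

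On the line ${\rm Re}\,\lambda=1/\delta_{j+1}$, Fourier inversion in ${\rm Im}\,\lambda$ bounds each term by the supremum of the sum. Moving to ${\rm Re}\,\lambda\le1/\delta_j$ lowers ${\rm Re}\,\lambda$ by at least 31. It therefore gains a factor $\sum_{k\ge1}e^{-31k}$.

Apart from this gain, passing from $[\,\cdot\,]_{j+1}$ to $[\,\cdot\,]'_j$ multiplies the term $m$ by at most $32^2\,16^{-m}$. This is at most $1/4$ for $m\ge3$, and at most 64 for $m\le2$. Thus $[R_{j+1}]'_j\le\frac14[R_{j+1}]_{j+1}$, and (22) and (23) yield

$$[R_j]_j\le\tfrac12[R_{j+1}]_{j+1}+C(g+c_0),\qquad R_{j_b+1}=0.\tag{24}$$

By induction $[R_j]_j\le2C(g+c_0)$. Since $\Omega_j/\gamma_j^2\le C\delta_j^2$, the hypothesis of (22) holds at every step if $g$ and $c_0$ are small.

These bounds depend only on $|U|$ and persist on a slightly larger complex disk, so the series in $U$ converge. The field-independent terms converge by the same tree estimate, with one free volume factor. Hence $Z\ne0$. At $\lambda=0$ and zero Grassmann fields, the term of $V^{(0)}$ linear in $A$ is $c_0\int A\varrho$, where $\varrho(X)$ is the interacting spin-up density in the weighted trace. We conclude that $|\varrho|\le C$.

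**Reduction to four graphs.** Let $j_*$ be the first integer for which $\delta_*:=\delta_{j_*}\le g^{300}$, so that $j_*=O(\ln\frac1g)$. Take $b$ small enough that $j_b>j_*$. Restart the flow at $j_*$ with $R_{j_*}$ deleted.

The two lines of a rung have the same duration and lie in the same slice. The deletion therefore leaves every $\mathcal L_j$ unchanged. By the argument for (24), the difference between the two flows halves at each step. So $\varrho$ changes by $O(2^{-j_*})=O(g^3)$.

In the restarted flow, replace $\Gamma_*=\Gamma_{j_*}$ by $\zeta\Gamma_*$. The ladders become $\sum_k\zeta^{k+1}\Gamma_*[(B_j-B_{j_*})\Gamma_*]^k$, and $|B_j-B_{j_*}|\le Cj_*$. They remain small for $|\zeta|\le c/(gj_*)$. The preceding induction then shows that $\varrho$ is bounded and analytic on this disk. By Cauchy's estimate, the terms beyond second order in $\zeta$ sum to $O(\bar g^3)$ at $\zeta=1$.

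Set $\lambda=0$. Besides the ideal density, four graphs remain, with vertices $\Gamma_*$ and lines $G1_{\ell>\delta_*}$. Label the source 0 and the vertices 1 and 2.

- (a) An up loop $0\to1\to0$, with a down tadpole on 1.
- (b) An up loop $0\to1\to2\to0$, with down tadpoles on 1 and 2.
- (c) An up loop $0\to1\to0$, a down loop $1\to2\to1$, and an up tadpole on 2.
- (d) An up loop $0\to1\to2\to0$ and a down loop $1\to2\to1$. The two lines from 1 to 2 form a rung.

**Replacing ladders by point vertices.** A ladder has an entry point and an exit point. For $\theta\le1/8$, call such a vertex *$(e,s,\theta)$-narrow* if two conditions hold:

- Its modulus is dominated by a translation-invariant measure of mass at most $s$, supported on durations at most $\theta$, with first spatial moment at most $s\theta$.
- Its integral over the exit point is $e+O(s\theta)$ whenever the entry time is farther than $\theta$ from 0.

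With narrow vertices, each loop above contains a line of duration at least $1/4$, which is bounded. Removing one such line per loop from (a), (b) or (c) leaves a spanning tree. At fixed times, the spatial integrals are therefore $O(1)$ per unit mass of the vertices, by (19).

In (d), first suppose that the rung has duration $\ell<1/4$. The same argument leaves one extra line and gives $C/\ell$. Otherwise the rung is bounded and the other three lines form a triangle. This gives $C/\max(\ell',\ell'')$, where $\ell',\ell''$ are the durations of the lines at the source. That function lies in $L^{3/2}((0,1]^2)$.

Fix $\epsilon\ge\theta$, and let (d$_\epsilon$) be the part of (d) with a rung longer than $\epsilon$. Discard the configurations in which an entry time is within $\epsilon+\theta$ of 0, of the source time, or of the other entry time. By the bounds just given and Hölder's inequality, this costs $O(s\epsilon)$ in (a). It costs $O(s^2(\epsilon^{1/3}+\theta/\epsilon))$ in (b), (c) and (d$_\epsilon$).

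On the remaining set, move each exit point onto its entry point, one line at a time. The changed line gives $C\epsilon^{-2}$ times the displacement. The rest of the graph is connected, and consists of a spanning tree and at most two further lines, each $O(1/\epsilon)$. Replacing narrow vertices by point vertices of strength $e$ thus has the errors

$$O(s\theta^{1/5})\ \text{ in (a)},\qquad O\big(s^2(\epsilon^{1/3}+\epsilon^{-4}\theta)\big)\ \text{ in (b), (c), (d}_\epsilon),\tag{25}$$

where in (a) we chose $\epsilon=\theta^{1/5}$. If $\theta\ge\delta_*$, the restriction $\ell>\delta_*$ acts only on the discarded set and can be dropped.

Let $c_1$ be graph (a) with a unit point vertex. Let $c_2^\epsilon$ be the sum of (b), (c) and (d$_\epsilon$) with unit point vertices, minus $I(\epsilon)c_1$. By (18) and (19), a single rung of duration $\ell\le1/64$ is $(p_{2\ell}(0),C/\ell,\sqrt\ell)$-narrow. Equation (25) then gives $|\partial_\epsilon c_2^\epsilon|\le C\epsilon^{-9/10}$. With $c_2=c_2^{\,0}$,

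$$|c_1|+|c_2|\le C,\qquad|c_2-c_2^\epsilon|\le C\epsilon^{1/10}.\tag{26}$$

We now apply (25) to $\Gamma_*$. By the bound (23) at $\lambda=1/\delta_*$, ladders longer than $\sqrt{\delta_*}$ have mass at most $2g\exp(-2/\sqrt{\delta_*})$. They are negligible, since each line is $O(1/\delta_*)$. The triangle inequality and (19) bound the first spatial moment by $Cg^2\sqrt{\delta_*}$. Rungs that do not cross time 0 equal $p_\ell^21_{\ell\le\delta_*}$ up to $O(\delta_*)$ in norm. Summing the geometric series shows that $\Gamma_*$ is $(g_*,Cg,\sqrt{\delta_*})$-narrow, with $1/g_*=1/g+I(\delta_*)$.

Choose $\epsilon=\delta_*^{1/10}$. The part of (d) with a rung shorter than $\epsilon$ is graph (a) with a composite vertex, made of two ladders joined by that rung. This vertex is $(g_*^2[I(\delta_*)-I(\epsilon)],\,Cg^2j_*,\,\sqrt\epsilon)$-narrow. All the errors (25) and (26) are now $O(\delta_*^{1/100})=O(g^3)$. Since $I(\delta_*)=O(j_*)$,

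$$\varrho=n_\uparrow+\big[g_*+g_*^2I(\delta_*)\big]c_1+g_*^2c_2+O(\bar g^3)=n_\uparrow+gc_1+g^2c_2+O(\bar g^3).\tag{27}$$

Let the source time decrease to 0. Then $\varrho,n_\uparrow,c_1,c_2$ become $w_\uparrow(x)\,\delta/\delta w_\uparrow(x)$ applied to $\ln Z,\ln Z_0,\Phi_1,\Phi_2$. For $|w_\uparrow(x)|\ge1/4$ we divide by $w_\uparrow(x)$. For smaller values we use the maximum principle in this single variable. This proves (16) and the bounds on the gradients.

**Fixing the density.** Put $\mu_0=\ln z$. For $u$ as in the theorem and complex $\mu$ with $|\mu-\mu_0|\le c$, both $e^\mu u$ and $e^\mu$ are allowed fugacities. We have $F=Z[e^\mu u,e^\mu]/Z[e^\mu,e^\mu]$, and we integrate (16) along the segment from 1 to $u$.

Let $n_0(\mu)$ be the ideal density, and $\kappa=n_0'=\int\chi\,dY$. Both are comparable to $z$, and so to $n$. Let $\phi(\mu)=\ln{\rm Det}(1-(1-u)K_\mu)$, where $K_\mu$ has fugacity $e^\mu$. Then $\phi'=\int\delta n_u$ and $\phi''=\iint(\chi_u-\chi)$. Substituting in (15), the increments along the segment are

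$$\Delta\Phi_1=n_0\phi',\qquad\Delta\Phi_2=\Xi+\tfrac12n_0^2\phi''+\omega\phi',\qquad\omega=\tfrac14\partial_nQ+\kappa n_0-I(0)n_0 ,\tag{28}$$

with every quantity evaluated at $\mu$.

The functions $\phi$ and $\Delta\Phi_2$ are analytic in $\mu$ and are $O(\mathcal N)$. The same bound then holds for their $\mu$-derivatives on a smaller disk. The functional $\Xi$ has no term linear in $1-u$. By translation invariance it suffices to check this for constant $u$, which amounts to a shift of $\mu$, and there the two terms of (5) cancel. The linear term of $\phi'$ is $-\kappa\int(1-u)$. Comparing linear terms in (28) gives $\omega=O(1)$, and hence $\Xi=O(\mathcal N)$.

Taylor's formula now gives

$$\ln F=\phi(\mu_1)+g^2\Xi+O(\mathcal N\bar g^3),\qquad\mu_1=\mu+gn_0+g^2\omega .\tag{29}$$

Its linear term shows that the interacting density is $n_0(\mu_1)+O(n\bar g^3)$. The density increases with $\mu$, so it equals $n$ at some $\mu=\mu_0+O(g)$, and there $\mu_1=\mu_0+O(\bar g^3)$. Evaluating $\phi$ and $\Xi$ at $\mu_0$ costs $O(\mathcal N\bar g^3)$. This proves (6). The same steps, applied to (16) before integration, give the bounds on the derivatives. ∎

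**Number and spacing statistics.** Equation (7) follows from (6) and $-\ln P_0^{\rm id}\ge{\rm Tr}\,1_DK=n|D|$. Cauchy's formula at $s=0$ gives (8). Applied to $\ln F[e^{s1_D}]$, it gives the statement on cumulants.

For the spacings, $P_\odot=(P_0/n)\,\delta\ln F/\delta u(0)$ at $u=1-1_D$, where $D$ is the disk of radius $r/k_F$ centered at 0. In the ideal gas this derivative equals $[zp_{1/2}(1+zp_{1/2}up_{1/2})^{-1}p_{1/2}](0,0)$, which is at least $n$ for $0\le u\le1$. Its correction is $O(ng^2)$, which proves (9).

For both spins, take $w_\uparrow=w_\downarrow=e^\mu u$. Then $\Delta\Phi_1=2n_0\phi'+\int\delta n_u^2$. The first term is absorbed by the shift from $\mu$ to $\mu_1$, which proves (10).

**Continuum limit and large holes.** Excluding time separations below $\epsilon$, as described after (5), changes $\Xi$ by $O(\mathcal N\epsilon^{1/10})$ uniformly in $b$ and $L$. This follows from (26), from the $O(\epsilon^{1/3})$ bound on the triangle in (d), and from (28). At fixed $\epsilon$, all propagators in the truncated integrals are bounded and decay exponentially. For a disk, the limits $L\to\infty$ and $b\to0$ of $\Xi$ then follow by dominated convergence.

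Take $u=1-1_D$. The identity $\mathcal K_v-\mathcal K_{v'}=-\mathcal K_v(v-v')\mathcal K_{v'}$ shows that $G_u$ approaches $G_{u\equiv0}$ inside the disk and $G_{u\equiv1}$ outside it. The approach is exponential in the distance to the boundary. For $u\equiv0$ we have $\chi_u=0$ and $\delta n_u=-n$. Sending the radius to infinity and then $\epsilon$ to zero gives

$$\frac{\Xi}{|D|}\to\xi=\frac{\kappa n^2}2+\frac14(n\partial_n-2)Q,\qquad\frac1{|D|}\int\delta n_u^2\to n^2 .\tag{30}$$

Also $-\ln P_0^{\rm id}/|D|\to\mathcal P$ [4]. Thus $\alpha=4\pi^2\xi/\mathcal P$.

To evaluate $Q$, let $k_1+k_2=k_3+k_4$, $f_i=f(k_i^2/2)$ and $W=(k_3^2+k_4^2-k_1^2-k_2^2)/2$. Integration over time and detailed balance give the principal value

$$Q=2\,{\rm PV}\!\int\prod_{i=1}^3\frac{d^2k_i}{(2\pi)^2}\;f_1f_2\,(1-f_3-f_4+f_3f_4)\,\frac{e^{-\epsilon W}}W .$$

As $\epsilon\to0$, the term with four Fermi factors vanishes by antisymmetry. In the term with two, the integral over $k_3$ is $-[\gamma_E+\ln(\epsilon|k_1-k_2|^2/4)]/4\pi+o(1)$. The angular average of $\ln|k_1-k_2|$ is $\ln\max(k_1,k_2)$. This term is therefore $-4J_2$ plus a multiple of $n^2$.

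The two terms with three factors are equal. Put $q=k_3-k_1$, so that $W=q\cdot(k_3-k_2)$. Let $(s,y)$ be the components of $k_3$ along and across $q$. The integral over $k_2$ equals $(2\pi|q|)^{-1}\int_0^sf((s^2-s_2^2)/2)\,ds_2$, which is odd in $s$. The integral over $q$ becomes one over $s_1=s-|q|\in(-\infty,s)$. Its lower limit may be replaced by 0, since the difference is odd in $s$. Hence ${\rm PV}\int f_1f_2f_3/W=J_3$, and

$$Q={\rm const}(\epsilon)\,n^2-4(J_2+J_3)+o(1).\tag{31}$$

The convergence is locally uniform for complex $z$ near the positive axis, so (31) can be differentiated. The operator $n\partial_n-2$ removes the first term, which proves (11).

As $t\to0$, we have $n=\mu/2\pi$, $\kappa=1/2\pi$ and $n\partial_n=\mu\partial_\mu$ up to exponentially small terms, and $\mathcal P\sim\pi n^2$. Rescaling energies by $\mu$ gives $J_2+J_3=(n^2/8\pi)\ln\mu+\mu^2\tilde J(\mu)$. The function $\mu\partial_\mu(e^{\mu(x-1)}+1)^{-1}$ tends to zero pointwise and is bounded by $Ce^{-x/2}$. So $\mu\tilde J'\to0$ by dominated convergence. It follows that $\xi\sim n^2/4\pi-n^2/8\pi$, and $\alpha\to1/2$.

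As $t\to\infty$, insert $\chi=(p_\tau-zp_{1+\tau}+\cdots)(zp_{1-\tau}-z^2p_{2-\tau}+\cdots)$. The Gaussian integrals give

$$(2\pi)^3Q=\int_\epsilon^{1-\epsilon}\Big[\frac{z^2}{2\tau(1-\tau)}-\frac{4z^3}{(1-\tau)(1+3\tau)}\Big]d\tau+\cdots=(z^2-z^3)\ln\frac1\epsilon-z^3\ln4+\cdots$$

Since $(2\pi n)^2=z^2-z^3+\cdots$ and $\kappa\sim\mathcal P\sim n$, we obtain $\xi\sim(1-\ln2)n^3/2$. This completes (13).

## References

[1] M. Dixmerias *et al.*, *Universal Random Matrix Behavior of a Fermionic Quantum Gas*, arXiv:2510.25735.

[2] O. Macchi, Adv. Appl. Probab. **7**, 83 (1975).

[3] G. Gouraud, P. Le Doussal, and G. Schehr, Europhys. Lett. **137**, 50003 (2022).

[4] G. Del Vecchio Del Vecchio, P. Le Doussal, and G. Schehr, arXiv:2605.05431.

[5] C. Daix *et al.*, arXiv:2504.01885.

[6] Y. Castin, arXiv:2601.01985.

[7] N. Kaschewski, A. Pelster, and C. A. R. Sá de Melo, arXiv:2602.23019.

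[8] P. M. Tam and C. L. Kane, arXiv:2602.16774; C. L. Kane, arXiv:2607.05747.

[9] G. Gallavotti, J. L. Lebowitz, and V. Mastropietro, J. Stat. Phys. **108**, 831 (2002).

[10] *Stability and Thermodynamic Limit of N+M Fermion Systems with Point Interactions*, arXiv:2612.22150.

[11] F. Werner and Y. Castin, Phys. Rev. A **86**, 013626 (2012).

[12] O. Kashuba *et al.*, *Counting interacting electrons in one dimension*, arXiv:2305.15906.

[13] K. Gawędzki and A. Kupiainen, Commun. Math. Phys. **102**, 1 (1985); J. Feldman, J. Magnen, V. Rivasseau, and R. Sénéor, Commun. Math. Phys. **103**, 67 (1986).

[14] O. Bergman, Phys. Rev. D **46**, 5474 (1992).

[15] J. M. Combes and L. Thomas, Commun. Math. Phys. **34**, 251 (1973).

[16] W. de Siqueira Pedra and M. Salmhofer, Commun. Math. Phys. **282**, 797 (2008).

[17] A. Lesniewski, Commun. Math. Phys. **108**, 437 (1987); G. Gentile and V. Mastropietro, Phys. Rep. **352**, 273 (2001).

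[18] M. Salmhofer and C. Wieczerkowski, J. Stat. Phys. **99**, 557 (2000).
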